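# A Riccati proof of the stability theorem and the turning point principle for relativistic liquid stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao and Xu proved that barotropic liquid stars in general relativity are linearly stable at small central redshift $\kappa$, are unstable at large $\kappa$, and obey a turning point principle. We give a short proof using only elementary ordinary differential equations. When the equilibrium equations are differentiated in $\kappa$ at fixed enthalpy, the sound speed drops out, and what remains is a Riccati equation with a positive definite right-hand side. This replaces the whole asymptotic analysis of dense stars. It also gives more: whenever the pressure does not exceed the density, there are at least $\kappa/(44\pi)-2$ growing modes. The turning point principle follows because the tangent angle of the mass–radius curve is a Prüfer angle of the pulsation equation.

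## 1. Introduction

### 1.1 The problem

Let $\rho_0>0$, and let the equation of state $p=P(\rho)$ satisfy

$$
P\in C^2([\rho_0,\infty)),\qquad P(\rho_0)=0,\qquad P'>0,\qquad P(\rho)\le\rho. \tag{H}
$$

The enthalpy is $h=Q(\rho)=\int_{\rho_0}^{\rho}P'(s)/(s+P(s))\,ds$. Thus $\rho$ and $p$ are increasing $C^2$ functions of $h$, with

$$
\frac{dp}{dh}=\rho+p,\qquad \frac{d\rho}{dh}=\frac{\rho+p}{P'}.
$$

Throughout, $P'$ means $dP/d\rho$, and every other prime means $d/dr$.

The equilibrium with central redshift $\kappa\in(0,Q(\infty))$ has metric $-e^{2\mu}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2$, where $e^{-2\lambda}=1-2m/r$ and

$$
m'=4\pi r^2\rho,\qquad -h'=\mu'=\frac{m+4\pi r^3p}{r(r-2m)},\qquad m(0)=0,\quad h(0)=\kappa. \tag{1}
$$

Its radius $R$ is the first zero of $h$, its mass is $M=m(R)$, and $\mu$ is normalized by $e^{2\mu(R)}=1-2M/R$. Put

$$
a=r\mu',\qquad \sigma=\lambda+\mu,\qquad V=8\pi rpe^{2\lambda}-(1+2a)\mu',
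$$

$$
\mathcal D\chi=r\chi'+(3-a)\chi,\qquad L\chi=-e^{-\sigma}\bigl(e^{\sigma}P'\,\mathcal D\chi\bigr)'+a\chi'+V\chi .
$$

Radial displacements $\xi=r\chi(r)e^{\sqrt{-\nu}\,t}$ are governed by Chandrasekhar's pulsation equation [3]. In the form used in [8], it reads

$$
L\chi=\nu\,re^{2\lambda-2\mu}\chi,\qquad \mathcal D\chi(R)=0,\qquad \chi\in H^1. \tag{2}
$$

Here $H^1$ is the space with squared norm $\int_0^Rr^4(\chi^2+\chi'^2)\,dr$. Section 4.1 recalls the derivation of (2). The number $n^u(\kappa)$ of *growing modes* is the number of eigenvalues $\nu<0$. The star is *linearly stable* if $n^u(\kappa)=0$.

The bilinear form of (2), written $\langle Lu,\chi\rangle_\Lambda$ in [8], is

$$
\mathcal E(u,\chi)=\int_0^R\Lambda\Bigl[\frac{P'}{r}\,\mathcal Du\,\mathcal D\chi+\bigl(V-(3-a)\mu'\bigr)u\chi\Bigr]dr,
\qquad
\Lambda=r^3e^{\lambda}\exp\Bigl(-\int_0^r\frac{\mu'}{P'}\Bigr).
$$

**Theorem.** *Assume (H). For every $\kappa\in(0,Q(\infty))$ there is a unique equilibrium. The functions $R$ and $M$ are $C^2$ in $\kappa$, and the following hold.*

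**(a) Stability.** *Let $c$ be the minimum of $\min(1,P')$ over the star. If $\kappa<c/55$, then $n^u(\kappa)=0$. This holds for all sufficiently small $\kappa$.*

**(b) Instability.** *We have $n^u(\kappa)\ge\dfrac{\kappa}{44\pi}-2$. In particular, every star with $\kappa>88\pi$ has a growing mode.*

**(c) Marginal displacement.** *Let $v=-\partial_\kappa m/\bigl(4\pi r^3(\rho+p)\bigr)$, with $\partial_\kappa$ taken at fixed $r$. Then $v\in H^1$, and for every $\chi\in H^1$,*

$$
\mathcal E(v,\chi)=-\frac{\Lambda(R)\,M}{4\pi\rho_0R^3(R-2M)}\;\partial_\kappa M\;\chi(R).
$$

*Zero is an eigenvalue of (2) if and only if $\partial_\kappa M=0$. The kernel is then spanned by $v$.*

**(d) Turning point principle.** *The vector $(\partial_\kappa R,\partial_\kappa M)$ never vanishes. It has a continuous polar angle $\Theta(\kappa)>0$ that lies in $(0,\pi/2)$ for small $\kappa$, and*

$$
n^u(\kappa)=\#\{j\in\mathbb Z:\ 0<j\pi<\Theta(\kappa)\}. \tag{3}
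$$

*On an interval where $M$ is monotone, $n^u$ takes the same value at all noncritical points of $M$. Near any critical point $\kappa_0$ of $M$,*

$$
n^u(\kappa)=\begin{cases}n^u(\kappa_0)+1&\text{if }\ \partial_\kappa M\,\partial_\kappa R>0,\\ n^u(\kappa_0)&\text{if }\ \partial_\kappa M\,\partial_\kappa R\le0.\end{cases} \tag{4}
$$

*Thus modes are gained or lost only across extrema of $M$. One is gained when $\partial_\kappa M\,\partial_\kappa R$ changes from $-$ to $+$, and one is lost when it changes from $+$ to $-$.*

### 1.2 Previous results

The turning point principle goes back to Zel'dovich and Wheeler; see [9, 1]. For gaseous stars it was proved by Lin and Zeng [12] in Newtonian gravity and by Hadžić and Lin [4] in general relativity. Hadžić, Lin and Rein [5] proved instability at large redshift for gaseous stars with an asymptotically linear equation of state, and [4] shows that $n^u\to\infty$ for these stars.

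For liquid stars, Lam [10] proved a Newtonian turning point principle. Hao and Miao [7] proved stability at small redshift and instability at large redshift for $P=\rho-\rho_0$.

The best previous result for the present problem is that of Hao and Xu [8, Theorems 1.1 and 1.2]. They prove (a) and (b) in qualitative form, (c), and the turning point rule at nondegenerate critical points. They assume that $0<P'\le1$ and that, for some $c_*^2\in(0,1]$ and $\vartheta>0$,

$$
P-c_*^2\rho=O(1),\qquad P'-c_*^2=O(\rho^{-\vartheta}),\qquad P''\to0\qquad(\rho\to\infty).
$$

Their hypotheses imply (H). They also give $p\to\infty$ and $\rho=O(1+p)$, so $Q(\infty)=\int_0^\infty dp/(\rho+p)=\infty$. **Hence the theorem above contains both main theorems of [8].**

### 1.3 What is new

The instability proofs in [5, 7, 8] share one scheme. They compare the star with a scale-invariant model, show by phase-plane analysis that the model converges to a singular solution, derive asymptotics on an annulus, and build a cut-off test function there. In [8], the rest of the argument uses a compactness argument for the lowest eigenvalue, a Poincaré–Hardy inequality, and perturbation of eigenvalues and eigenfunctions.

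We use none of these steps, and we quote no result about stars, not even Buchdahl's inequality. Instability comes from one exact identity, (13), and all the spectral information comes from one angle. To my knowledge, the identity and the universal bound (b) are new. The proof also removes the asymptotic hypotheses on $P$ and the nondegeneracy assumption. The constants are not optimized.

Several ideas are borrowed. The angle method is Prüfer's [14]. The derivative of the equilibrium family serves as a zero-frequency solution in [4, 8, 10, 12]. Enthalpy as the independent variable is due to Lindblom [13], and it underlies the frozen-coefficient discussion of the mass–radius spiral in [11]; on the spiral, see also [6]. The search for a bound independent of $P$ was suggested by the estimates of Cabré and Capella [2] for stable radial solutions of semilinear elliptic equations, which hold for every nonlinearity.

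## 2. The equilibria

Consider a solution of (1) on an interval starting at the centre, on which $h\ge0$ and $2m<r$. Put

$$
f=1+8\pi r^2p .
$$

Directly from (1),

$$
\sigma'=4\pi re^{2\lambda}(\rho+p),\qquad 1+2a=e^{2\lambda}f. \tag{5}
$$

Differentiate the second identity and use $p'=-(\rho+p)\mu'$. This gives

$$
a'=(1+a)\lambda'-a\mu'+8\pi rpe^{2\lambda}=V+(1+a)\sigma'. \tag{6}
$$

Since $h'<0$ for $r>0$, we may use $h$ as the independent variable. **A dot denotes $-d/dh=(1/\mu')\,d/dr$.** Define

$$
U=e^{-2\lambda}\mu'^2,\qquad k=1+\frac{\dot r}{r}=1+\frac1a>1 .
$$

The quantity $U$ is the squared proper acceleration of the fluid. We have

$$
(k^2-1)U-r^{-2}=8\pi p,\qquad \dot U+2(2k-1)U=8\pi(\rho+3p). \tag{7}
$$

The first equation restates the second identity in (5). By (6), the left side of the second equation is

$$
\frac{2e^{-2\lambda}}{r}\bigl(a'-a\lambda'+(1+a)\mu'\bigr)=\frac{2e^{-2\lambda}}{r}\bigl(\sigma'+8\pi rpe^{2\lambda}\bigr),
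$$

which equals the right side by (5). The point of (7) is that its right sides depend only on $h$.

**Lemma 1.** *Let $J=k^2r^2U=f+r^2U$. Then*

$$
\dot J=2k(2f-1-J), \tag{8}
$$

$$
1\le f\le4,\qquad J\le7,\qquad e^{2\lambda}\le1+2a<26. \tag{9}
$$

*Proof.* From $\dot p=-(\rho+p)$ and (7),

$$
\dot f=2(k-1)(f-1)-8\pi r^2(\rho+p),\qquad (r^2U)^{\displaystyle\cdot}=-2kr^2U+8\pi r^2(\rho+3p).
$$

Adding these gives (8).

The density decreases outward, so $4\pi r^3\rho\le3m$. Hence $0\le 8\pi r^2p\le8\pi r^2\rho\le6m/r<3$, which bounds $f$. Now $\dot J\le2k(7-J)$, and $J\to1$ at the centre, so $J\le7$. Finally,

$$
7\ge\frac Jf=\frac{k^2}{k^2-1}=\frac{(1+a)^2}{1+2a}>\frac{3+2a}{4},
$$

and $e^{2\lambda}\le1+2a$ by (5). ∎

**Lemma 2.** *For each $\kappa\in(0,Q(\infty))$, problem (1) has a unique solution, and $h$ reaches zero at a finite radius. The solution, $R$ and $M$ are $C^2$ in $\kappa$. The derivatives $\partial_\kappa m$ and $\partial_\kappa h$ are jointly continuous in $(\kappa,r)$ for $0\le r\le R$.*

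*Proof.* Extend $\rho(h)$ and $p(h)$ as $C^2$ functions to slightly negative $h$. Near the centre, (1) is equivalent to

$$
h(r)=\kappa-\int_0^r s\,\frac{\bar m(s)+4\pi p(h(s))}{1-2s^2\bar m(s)}\,ds,\qquad \bar m(s)=4\pi\int_0^1x^2\rho(h(sx))\,dx .
$$

On a small ball in $C[0,\varepsilon]$ about a constant $\kappa_0$, the integral term is a $C^2$ map of $h$ whose size and Lipschitz constant are $O(\varepsilon^2)$. The contraction principle with parameters gives a unique solution, which is $C^2$ in $\kappa$ near $\kappa_0$.

For $r\ge\varepsilon$, (1) is a regular $C^2$ system. While $h\ge0$, (9) gives $\frac{8\pi}{3}\rho_0r^2\le2m/r<25/26$, so the solution stays in a compact subset of the domain of the system. It therefore continues until $h$ vanishes at some finite $R$. Since $h'(R)<0$, smooth dependence on data and the implicit function theorem finish the proof. ∎

## 3. The zeros of $\partial_\kappa h$

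Let $w=\partial_\kappa m$ and $g=\partial_\kappa h$, at fixed $r$. Differentiating (1) gives

$$
w'=Ag,\qquad g'+\sigma'g=-Bw,\qquad w(0)=0,\quad g(0)=1, \tag{10}
$$

where

$$
A=\frac{4\pi r^2(\rho+p)}{P'}>0,\qquad B=\frac{e^{2\lambda}(1+2a)}{r^2}>0 .
$$

By uniqueness, $w$ and $g$ never vanish together, so the zeros of $g$ are simple. Let $N$ be their number in $(0,R]$. It is finite because $g(0)=1$.

**Proposition 3.** *If $\kappa<c/55$, then $N=0$.*

*Proof.* Consider an interval $[0,r_1)$ on which $g>0$. There (10) gives $w\ge0$, and hence $g\le1$. Since $A\le2m'/c$, it follows that $w\le2m/c$. The inequality $4\pi r^3\rho\le3m$ gives $\sigma'\le3\mu'$, and (9) gives $Bm\le26\mu'$. Therefore

$$
-g'\le\Bigl(3+\frac{52}{c}\Bigr)\mu'\le\frac{55}{c}\,\mu' .
$$

As $\int_0^R\mu'\,dr=\kappa$, we get $g(r_1)\ge1-55\kappa/c>0$. So $g$ has no first zero. ∎

The next proposition is the main step.

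**Proposition 4.** *For every star, $N+1\ge\kappa/(44\pi)$.*

*Proof.* For $0<h<\kappa$, regard $r$, $U$ and $k$ as $C^2$ functions of $(h,\kappa)$. Let $\delta$ denote the $\kappa$-derivative **at fixed $h$**, and put

$$
\eta=\frac{\delta r}{r},\qquad z=\frac{r^2\,\delta U}{2J}=\frac{\delta U}{2k^2U}.
$$

The chain rule gives $g+h'\,\delta r=0$. So $\eta=g/a$ has the same zeros as $g$. Also $\delta k=\dot\eta$.

Apply $\delta$ to (7). The right sides disappear:

$$
(k^2-1)\,\delta U+2kU\dot\eta+2r^{-2}\eta=0,\qquad (\delta U)^{\displaystyle\cdot}+2(2k-1)\,\delta U+4U\dot\eta=0 .
$$

Multiply the first equation by $r^2/2$ and use $(k^2-1)r^2U=f$. This gives

$$
\frac Jk\,\dot\eta=-\eta-k^2fz. \tag{11}
$$

The second equation, together with $\dot r/r=k-1$ and (8), gives

$$
\dot z=-\Bigl(2k+\frac{\dot J}{J}\Bigr)z-\frac{2\dot\eta}{k^2}=-\frac{2k(2f-1)}{J}\,z-\frac{2\dot\eta}{k^2}.
$$

Substituting (11), we find

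$$
\frac Jk\,\dot z=\frac{2\eta}{k^2}-2(f-1)z. \tag{12}
$$

Let $I\subset(0,\kappa)$ be an interval of values of $h$ on which $\eta\ne0$. On $I$, put $\psi=z/\eta$ and $\tau=k^2\psi$. By (11) and (12),

$$
\boxed{\;kJ\,\dot\psi=2+(3-2f)\,\tau+f\tau^2.\;} \tag{13}
$$

For $1\le f\le4$, the right side is at least $\frac7{44}(1+|\tau|)^2$. It is affine in $f$, so it suffices to check the two endpoints:

$$
\begin{aligned}
f=1:&\qquad 2+\tau+\tau^2\ \ge\ 1-|\tau|+\tau^2\ \ge\ \tfrac14(1+|\tau|)^2,\\
f=4:&\qquad 2-5\tau+4\tau^2\ \ge\ 2-5|\tau|+4\tau^2=\tfrac7{44}(1+|\tau|)^2+\tfrac1{44}(9-13|\tau|)^2 .
\end{aligned}
$$

In particular, $\dot\psi>0$. Moreover $J\le7$, and $1+|\tau|$ is at least $2k\sqrt{|\psi|}$ and at least $1+|\psi|$. Hence

$$
\dot\psi\ \ge\ \frac{(1+|\tau|)^2}{44k}\ \ge\ \frac1{22}\sqrt{|\psi|}\,(1+|\psi|).
$$

It follows that

$$
|I|\le22\int_{-\infty}^{\infty}\frac{d\psi}{\sqrt{|\psi|}\,(1+|\psi|)}=44\pi .
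$$

The zeros of $\eta$ cut $(0,\kappa)$ into at most $N+1$ such intervals. ∎

## 4. Counting the growing modes

### 4.1 A first-order form of the pulsation equation

For a function $\chi$, put

$$
w=-4\pi r^3(\rho+p)\chi,\qquad g=a\chi-P'\,\mathcal D\chi. \tag{14}
$$

Since $(\rho+p)'=-(\rho+p)(1+1/P')\mu'$, this definition of $g$ is equivalent to $w'=Ag$. By (6) and (5),

$$
L\chi=g'+\sigma'g+(V-a'-a\sigma')\chi=g'+\sigma'g-(1+2a)\sigma'\chi=g'+\sigma'g+Bw .
$$

The differential equation in (2) is therefore equivalent to

$$
w'=Ag,\qquad g'+\sigma'g=-(B+\nu C)w,\qquad C=\frac{e^{2\lambda-2\mu}}{4\pi r^2(\rho+p)}. \tag{15}
$$

At $\nu=0$ this is the system in (10).

*Remark.* This also explains why (2) is the linearized Einstein–Euler system. To first order in the velocity, the formulas for $m'$ and $\mu'$ in (1) remain valid, while

$$
\partial_tm=-4\pi r^2(\rho+p)\,\partial_t\xi,\qquad e^{2\lambda-2\mu}\partial_t^2\xi+h'+\mu'=0 .
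$$

For a normal mode, linearization gives (14) and (15), where $w$ and $g$ are the perturbations of $m$ and $h$ at fixed $r$. The condition $h=0$ on the moving surface becomes $g=a\chi$ at $R$, that is, $\mathcal D\chi(R)=0$.

**The centre.** The functions $A/r^2$, $r^2B$ and $r^2C$ are continuous and positive on $[0,R]$. With the data $w(0)=0$ and $g(0)=1$, system (15) becomes

$$
e^{\sigma(r)}g(r)=e^{\sigma(0)}-\int_0^r\Bigl[A(t)\int_t^re^{\sigma}(B+\nu C)\,ds\Bigr]g(t)\,dt .
$$

This Volterra equation has a bounded kernel. So it has a unique continuous solution, which is analytic in $\nu$. We call $(w,g)$ the *regular solution*. At $\nu=0$ it is $(\partial_\kappa m,\partial_\kappa h)$, and the corresponding $\chi$ is $v$.

The regular solution has $w\asymp r^3$ near $0$. By (14), $\chi$ and $\mathcal D\chi$ are bounded, so $\chi\in H^1$. If $(\tilde w,\tilde g)$ is an independent solution, then $e^\sigma(w\tilde g-\tilde wg)$ is a nonzero constant. Hence $|(\tilde w/w)'|\asymp A/w^2\asymp r^{-4}$, so $|\tilde\chi|\asymp r^{-3}$ and $\tilde\chi\notin H^1$. Thus the solutions in $H^1$ are exactly the multiples of the regular one.

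**The surface.** For the regular solution, define

$$
X(r,\nu)=\frac{g(r,\nu)}{\mu'(R)},\qquad Y(r,\nu)=w(r,\nu)+4\pi R^2\rho_0\,X(r,\nu).
$$

The vector $(X,Y)$ never vanishes. By (14),

$$
P'(\rho_0)\,\mathcal D\chi(R)=-\frac{\mu'(R)}{4\pi R^2\rho_0}\,Y(R,\nu). \tag{16}
$$

So *the eigenvalues of (2) are simple, and they are the zeros of $Y(R,\cdot)$*. On the other hand, differentiating $h(R)=0$ and $M=m(R)$ in $\kappa$ gives

$$
\bigl(X(R,0),\,Y(R,0)\bigr)=(\partial_\kappa R,\ \partial_\kappa M). \tag{17}
$$

### 4.2 The angle

Let $\theta(r,\nu)$ be the continuous polar angle of $(X,Y)$ with $\theta(0,\nu)=\arctan(4\pi R^2\rho_0)\in(0,\pi/2)$. Put

$$
\Theta(\kappa)=\theta(R,0).
$$

By (17), $\Theta$ is a polar angle of $(\partial_\kappa R,\partial_\kappa M)$. By Lemma 2, it is continuous in $\kappa$.

**Proposition 5.** *We have $\Theta>0$, formula (3) holds, and*

$$
\bigl(N-\tfrac12\bigr)\pi\le\Theta<\bigl(N+\tfrac12\bigr)\pi. \tag{18}
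$$

*In particular, $N-1\le n^u(\kappa)\le N$.*

*Proof.* The derivative $\partial_\nu\theta$ has the sign of

$$
X\,\partial_\nu Y-Y\,\partial_\nu X=\frac{g\,\partial_\nu w-w\,\partial_\nu g}{\mu'(R)} .
$$

This vanishes at $r=0$, and (15) gives

$$
\bigl[e^\sigma(g\,\partial_\nu w-w\,\partial_\nu g)\bigr]'=e^\sigma Cw^2 .
$$

Hence $\theta(R,\nu)$ is strictly increasing in $\nu$.

The ratio $B/C$ is bounded, so $B+\nu C\le0$ for all sufficiently negative $\nu$. For such $\nu$, both $w$ and $e^\sigma g$ are nondecreasing by (15). Then $X,Y>0$ on $[0,R]$, and so $0<\theta(R,\nu)<\pi/2$.

Thus, as $\nu$ increases to $0$, the angle $\theta(R,\nu)$ increases from within $(0,\pi/2)$ to $\Theta$. The eigenvalues occur exactly where it is a multiple of $\pi$. This proves $\Theta>0$ and (3).

Now let $\nu=0$. The zeros of $g$ are the points where $\theta\in\pi/2+\pi\mathbb Z$. At such a point, $\theta'$ has the sign of

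$$
XY'-YX'=\frac{Bw^2}{\mu'(R)}>0 .
$$

So these levels are crossed only upward, and the $j$-th zero of $g$ occurs at $\theta=(j-\frac12)\pi$. This proves (18). ∎

## 5. Proof of the theorem

Existence and regularity are given by Lemma 2.

**(a)** If $\kappa<c/55$, then $N=0$ by Proposition 3. Proposition 5 gives $n^u=0$ and $0<\Theta<\pi/2$. As $\kappa\to0$, we have $c\to\min(1,P'(\rho_0))>0$, so this applies to all small $\kappa$.

**(b)** By Propositions 4 and 5, $n^u\ge N-1\ge\kappa/(44\pi)-2$.

**(c)** By Section 4.1, $v$ is a nonzero element of $H^1$, the functions $v$ and $\mathcal Dv$ are bounded, and $Lv=0$. The statement about the kernel follows from (16) and (17).

Since $\bigl(\log(\Lambda e^{-\sigma})\bigr)'=(3-a)/r-\mu'/P'$, the integrand of $\mathcal E(u,\chi)$ equals

$$
\bigl(\Lambda P'\,\chi\,\mathcal Du\bigr)'+\Lambda\chi\,Lu .
$$

Take $u=v$ and integrate. There is no contribution from the centre, because $\Lambda=O(r^3)$ and, by Cauchy–Schwarz, $\chi=O(r^{-3/2})$ for $\chi\in H^1$. By (16) and (17),

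$$
\mathcal E(v,\chi)=\Lambda(R)P'(\rho_0)\,\mathcal Dv(R)\,\chi(R)=-\frac{\Lambda(R)\mu'(R)}{4\pi R^2\rho_0}\,\partial_\kappa M\,\chi(R).
$$

Inserting $\mu'(R)=M/(R(R-2M))$ gives the stated formula.

**(d)** The vector (17) is nonzero, and the properties of $\Theta$, including (3), have been proved.

If $M$ is monotone on an interval, then $\sin\Theta$ does not change sign there. So $\Theta$ stays in a single interval $[j\pi,(j+1)\pi]$, and $n^u=j$ at all noncritical points.

If $\partial_\kappa M=0$ at $\kappa_0$, then $\partial_\kappa R\ne0$ there, and $\Theta(\kappa_0)=j\pi$ for some $j\ge1$. Thus $n^u(\kappa_0)=j-1$. Near $\kappa_0$, the product $\partial_\kappa M\,\partial_\kappa R$ has the sign of $\sin2\Theta$, which is the sign of $\Theta-j\pi$. Now (3) gives (4). ∎
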